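\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\ext}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\title[A sum of squares and quantization of torus manifolds]{A sum of squares for deformed Dirac operators and quantization of non-compact Hamiltonian torus manifolds}
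\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fujita's theorems on the deformation of Dirac operators along torus orbits, including the $[Q,R]=0$ theorem and the Danilov-type formula for non-compact manifolds. The localization of the index to lattice points follows from one identity, which writes the square of the deformed operator as a sum of non-negative terms and a bundle map independent of the deformation. No analysis of the critical set is needed. One harmonic oscillator computation then gives both formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to construct, by an elementary argument, the equivariant index that Fujita \cite{Fujita} associates with a deformation of a Dirac operator along the orbits of a torus $K$. The second and principal one is to compute this index for a Hamiltonian $K$-manifold with moment map $\mu$. Together these give the three main theorems of \cite{Fujita}.

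The deformation goes back to the proof of $[Q,R]=0$ by Tian and Zhang \cite{TZ}. Braverman \cite{Braverman} made it into an index theory on non-compact manifolds, and Ma and Zhang \cite{MZ} proved the non-compact $[Q,R]=0$ theorem conjectured by Vergne. In Fujita's version the multiplicity of a weight $\rho$ localizes to the critical set of $|\mu-\rho|^2$. The heart of the matter is to show that only $\mu^{-1}(\rho)$ contributes. The proofs closest to ours do this as follows.
\begin{itemize}
\item Fujita \cite{Fujita}, following \cite{FFY3}, reduces to a vector space by the product formula of \cite{FFY2}, reduces the torus to a circle, and then invokes a vanishing result of \cite{FFY3}. The toric case needs a further argument from \cite{Origami}.
\item Tian and Zhang \cite{TZ} prove a Bochner formula, estimate it in coordinates around each critical point using the Hessian of $|\mu|^2$, and patch the estimates together.
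\item Paradan \cite{Paradan} and Paradan--Vergne \cite{PV} compute the contribution of each critical component by Atiyah's theory of transversally elliptic operators. The short proof of Vergne's conjecture by Hochs and Song \cite{HS} takes the resulting theorem for the trivial weight as an input.
\end{itemize}

We replace this step by an identity. Put $H=|\mu-\rho|^2/2$, and let $A_t$ be the deformed operator. For compactly supported sections of weight $\rho$,
\begin{equation}\label{eq:intro}
\begin{split}
\|A_ts\|^2={}&2\|\nabla^{1,0}s+t\,\partial H\otimes s\|^2+4t\,\bigl\||\mu-\rho|\,s\bigr\|^2\\
&+2t\sum_a\|\ext(\grad\mu_a)^*s\|^2+(Ss,s).
\end{split}
\end{equation}
Here $\ext$ is exterior multiplication, and $S$ is a bundle map that does not depend on $t$. As $t\to\infty$, the second term forces the kernel to concentrate on $\mu^{-1}(\rho)$. The identity is proved by comparing coefficients of $t$, and it does not require the almost complex structure to be integrable.

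The identity has two sources. For a circle acting on a K\"ahler manifold, with $H$ the moment map itself, Witten \cite{Witten} and Mathai--Wu \cite[Section~2]{MW} compared the deformed Dolbeault Laplacian with the deformed de Rham Laplacian. Our Proposition~\ref{prop:identity} extends this comparison to functions of the moment map on any symplectic manifold. The ingredients of its proof are those of the Bochner formula of \cite{TZ}. What we add is the completion of the square, which makes the local analysis unnecessary.

The results are the following. The statements are due to Fujita, apart from some weakening of the hypotheses.

\medskip
\noindent{\bf Theorem 1 (Theorem~\ref{thm:one}).}
{\it Under Assumption~\ref{ass:tame}, the deformation along orbits has an index in $R^{-\infty}(K)$, and its bounded transform is a {\rm K}-homology cycle for this index.}

\medskip
\noindent{\bf Theorem 2 (Theorem~\ref{thm:two}).}
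{\it If moreover the end is cylindrical and the moment map is proper, this index is Braverman's.}

\medskip
\noindent{\bf Theorem 3 (Theorems~\ref{thm:lattice}, \ref{thm:QR} and \ref{thm:Danilov}).}
{\it Let $M$ be a prequantized Hamiltonian $K$-manifold such that $\mu^{-1}(\rho)$ is compact for each weight $\rho$. Only $\mu^{-1}(\rho)$ contributes to the multiplicity of $\rho$ in the quantization of $M$. This multiplicity is
\begin{enumerate}
\item the Riemann--Roch number of $\mu^{-1}(\rho)/K$, if $\rho$ is a regular value;
\item the number of orbits in $\mu^{-1}(\rho)$, if $M$ is toric.
\end{enumerate}}
\medskip

In (1) the torus may have any rank and the quotient may be an orbifold. No result of the papers cited above is used in the proofs. We use basic elliptic theory, the Lichnerowicz formula \cite{BGV}, essential self-adjointness on complete manifolds \cite{Chernoff} and, for (2), the local normal form of a toric manifold.

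Section~\ref{sec:index} sets up the index and proves Theorems 1 and 2. Section~\ref{sec:model} computes the index of a product model. Section~\ref{sec:vanish} proves the identity and the vanishing theorem, and Section~\ref{sec:quant} deduces Theorem 3. Section~\ref{sec:comments} comments on the scope of the method. Appendix~\ref{sec:appendix} proves the Fredholm and excision properties.

\subsection{Notations}
Let $K$ be a compact torus. We identify its Lie algebra $\frakk$ with $\frakk^*$ by an inner product and fix an orthonormal basis $\{\xi_a\}$. Components in this basis are written $\mu_a,\rho_a$ and so on. Let $\Lambda^*$ be the weight lattice, $\bbC_{(\rho)}$ the character of weight $\rho$, and $R^{-\infty}(K)$ the group of all functions $\Lambda^*\to\bbZ$.

On a $K$-manifold $M$ put $\xi^M(x)=\frac{d}{dt}\big|_{0}\exp(-t\xi)x$ and $V_a=\xi_a^M$. The infinitesimal action on sections is $\calL_\xi$. A superscript $(\rho)$ denotes the sections of weight $\rho$, on which $\calL_\xi=i\rho(\xi)$. All metrics, bundles, connections, operators, cut-off functions and neighborhoods are $K$-invariant.

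Clifford modules are Hermitian and $\bbZ/2$-graded, with $c(u)^*=-c(u)$ and $c(u)^2=-|u|^2$. A Dirac operator is an odd, formally self-adjoint, first order operator $D$ with $[D,f]=c(df)$. The index of an odd self-adjoint Fredholm operator is the graded dimension of its kernel. We write $\langle\cdot,\cdot\rangle$ for pointwise products, $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$-product and norm, and $\{\cdot,\cdot\}$ for the anticommutator. Finally, $\{e_j\}$ is a local orthonormal frame, $\nabla_j=\nabla_{e_j}$ and $\Delta=\Div\grad$. The connection on $TM$ is always the Levi-Civita connection.

\section{Orbital Dirac-type operator and its index}\label{sec:index}

\subsection{Deformation and local index}
Let $W$ be a Clifford module over a Riemannian $K$-manifold $M$, let $D$ be a Dirac operator on $W$, and let $\nu:M\to\frakk$ be a smooth invariant map. We refer to $(M,W,D,\nu)$ as the \emph{data}, and put
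\[
v=\sum_a\nu_aV_a,\qquad Z(\nu)=\{v=0\},\qquad \Phi_\nu=-ic(v),\qquad A_t=D+t\Phi_\nu .
\]
If $D=\sum_jc(e_j)\nabla_j$ for a Clifford connection $\nabla$, then
\begin{equation}\label{eq:anti}
\{D,\Phi_\nu\}=2i\nabla_v-i\sum_jc(e_j)c(\nabla_jv).
\end{equation}
Any other $D$ differs from this one by a bundle map, and $\nabla_v-\sum_a\nu_a\calL_{\xi_a}$ is a bundle map. Hence $\{D,\Phi_\nu\}$ acts on sections of a fixed weight $\rho$ as a smooth bundle map $R_\nu$. On these sections
\begin{equation}\label{eq:square}
A_t^2=D^2+tR_\nu+t^2|v|^2 .
\end{equation}

\begin{dfn}\label{dfn:tame}
The data are \emph{$\rho$-tame with constant $C>0$} if $M$ is complete and there is $\kappa>0$ such that, outside some compact set,
\[
|v|\ge\kappa\qquad\text{and}\qquad|\langle R_\nu s,s\rangle|\le C|v|^2|s|^2\quad\text{for all }s\in\Gamma(W)^{(\rho)}.
\]
\end{dfn}

The main example of $W$ comes from an almost Hermitian structure $(g,J)$ and a Hermitian line bundle $L$. Write $T_\bbC M=(TM,J)$, with Hermitian product $\langle u,u'\rangle=g(u,u')+ig(u,Ju')$, and put
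\begin{equation}\label{eq:spinor}
W=\wedge^\bullet T_\bbC M\otimes L,\qquad c(u)=\ext(u)-\ext(u)^*.
\end{equation}
Then
\begin{equation}\label{eq:CAR}
-ic(Ju)=\ext(u)+\ext(u)^*,\qquad\{\ext(u),\ext(u')^*\}=\langle u,u'\rangle .
\end{equation}

The next proposition is proved in Appendix~\ref{sec:appendix}. Properties of this kind are known from \cite{Braverman,FFY2}.

\begin{prop}\label{prop:index}
To all data with $Z(\nu)$ compact one can assign an integer $\ind_\rho(M,\nu)$ with the following properties.
\begin{enumerate}
\item If the data are $\rho$-tame with constant $C$ and $t>C$, then the closure of $A_t$ on $L^2(W)^{(\rho)}$ is self-adjoint and Fredholm of index $\ind_\rho(M,\nu)$. Its resolvent is compact if $|v|\to\infty$ at infinity.
\item The integer depends only on the data near $Z(\nu)$, and it does not depend on $D$. It is additive under disjoint unions.
\item If the sets $Z((1-\tau)\nu+\tau\nu')$, $0\le\tau\le1$, lie in one compact set, then $\ind_\rho(M,\nu)=\ind_\rho(M,\nu')$.
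\item For $W$ as in \eqref{eq:spinor}, two almost Hermitian structures give the same integer if their $2$-forms $g(J\cdot,\cdot)$ agree at every point of $Z(\nu)$.
\end{enumerate}
\end{prop}

For any $\nu$ and any compact set $Z$ that is open in $Z(\nu)$, define the \emph{local index}
\[
[Z,\nu]_\rho=\ind_\rho(U,\nu),
\]
where $U$ is an open set with $U\cap Z(\nu)=Z$. By (2) it is well defined and additive in $Z$.

\subsection{The index defined by $D_K$}
For a smooth invariant map $\mu:M\to\frakk^*$, Fujita's orbital Dirac-type operator is
\[
D_K=\sum_ac(V_a)(\calL_{\xi_a}-i\mu_a).
\]
On sections of weight $\rho$ it equals $\Phi_{\mu-\rho}$. Put $Z_\rho=Z(\mu-\rho)$.

\begin{assump}\label{ass:tame}
For every $\rho\in\Lambda^*$ the data with $\nu=\mu-\rho$ are $\rho$-tame.
\end{assump}

Let $f:M\to[1,\infty)$ be smooth and proper with $|df|$ bounded. Let $\varphi_\rho:M\to[0,1]$ be a cut-off function that vanishes near $Z_\rho$ and equals $1$ outside a compact set. The deformations of \cite{Fujita} are the operators
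\[
\hat D_\rho=D+\varphi_\rho^4f^4D_K,\qquad D_{\rho,t}=D+t\varphi_\rho^4D_K\qquad\text{on }L^2(W)^{(\rho)}.
\]

\begin{thm}\label{thm:one}
Under Assumption~\ref{ass:tame}, $\hat D_\rho$ has compact resolvent. For large $t$ the operator $D_{\rho,t}$ is Fredholm, and
\[
[\hat D](\rho):=\Index\hat D_\rho=\Index D_{\rho,t}=\ind_\rho(M,\mu-\rho).
\]
The operator $F=\bigoplus_\rho\hat D_\rho(1+\hat D_\rho^2)^{-1/2}$ on $L^2(W)$ is a cycle for ${\rm K}^0(C^*(K))=R^{-\infty}(K)$ with class $[\hat D]$.
\end{thm}

\begin{proof}
Put $\nu=\mu-\rho$. For an invariant function $w$ we have
\begin{equation}\label{eq:rescale}
R_{w\nu}=wR_\nu+c(dw)\Phi_\nu .
\end{equation}
Take $w=\varphi_\rho^4f^4$. Outside a compact set,
\[
|\langle R_{w\nu}s,s\rangle|\le\Bigl(\frac Cw+\frac{|dw|}{\kappa w^2}\Bigr)|wv|^2|s|^2 .
\]
The bracket tends to $0$ at infinity and $|wv|\to\infty$. So Proposition~\ref{prop:index}(1) applies to $w\nu$ with $t=1$. It also applies to $\varphi_\rho^4\nu$ with $t>C$. By part (3), both indices equal $\ind_\rho(M,\nu)$.

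The algebra $C^*(K)=c_0(\Lambda^*)$ is the closed span of elements that act as the projections onto the weight spaces. These commute with the odd self-adjoint contraction $F$, and $1-F^2$ is compact on each weight space. So $F$ is a cycle. The identification with $R^{-\infty}(K)$ takes the index on each weight space.
\end{proof}

In \cite{Fujita} the contribution $[Z]$ of a compact open part $Z$ of $Z_\rho$ is the index of $\hat D_\rho$ on a cylindrical completion of a neighborhood of $Z$. The proof above shows that $[Z]=[Z,\mu-\rho]_\rho$.

\begin{Rem}
Assumption~\ref{ass:tame} consists of conditions (1), (3) and (4) of the theorem in \cite[Section~2.1]{Fujita}, with the last two required only outside a compact set. We take $\mu$ to be scalar, as it is in the formula for $(D_K^{(\rho)})^2$ on which that theorem rests.

The theorem is phrased there through a list of axioms for acyclic operators. The algebraic axioms are immediate: $D_K$ is symmetric, it anticommutes with $c(dw)$ for invariant $w$, and its symbol $\alpha\mapsto c(\sum_a\alpha(V_a)V_a)$ is elliptic along the orbits. The other axioms restate conditions (1)--(4), except for the boundedness of $D_K^{(\rho)}$. That is a separate requirement, which fails for the standard $T^*S^1$. We need neither it nor the bounds on $V_a$ in condition (2).
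\end{Rem}

\subsection{Comparison with Braverman's deformation}
We call $\mu$ a \emph{moment map} if Kostant's formula
\begin{equation}\label{eq:Kostant}
\calL_\xi-\nabla_{\xi^M}=i\mu_\xi,\qquad\mu_\xi=\langle\mu,\xi\rangle,
\end{equation}
holds for a connection on $W$ or on a line bundle. Taking the commutator with $\nabla$ shows that $i\,d\mu_\xi$ is the contraction of the curvature with $\xi^M$. Therefore
\begin{equation}\label{eq:const}
\text{$\mu_\xi$ is constant along every path on which $\xi^M$ vanishes.}
\end{equation}

Suppose that $M$ is complete, that $Z(\mu)$ is compact, and that $D$ comes from a Clifford connection. Take $\nu=\mu$. Braverman \cite[Section~2]{Braverman} calls a function $w\ge0$ \emph{admissible} if
\[
|dw||v|+w\Bigl(|\mu|+|\nabla v|+\Bigl|\nabla_v-\sum_a\mu_a\calL_{\xi_a}\Bigr|+|v|+1\Bigr)+1=o(w^2|v|^2)
\]
at infinity. His index is the graded $L^2$-kernel of $D_\mu=D+w\Phi_\mu$. By \eqref{eq:anti} and \eqref{eq:rescale}, the data with the map $w\mu$ are $\rho$-tame with arbitrarily small constant, for every $\rho$. So Proposition~\ref{prop:index}(1) and (3) give
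\begin{equation}\label{eq:Braverman}
\Index_K(D_\mu)(\rho)=\ind_\rho(M,\mu).
\end{equation}

\begin{thm}\label{thm:two}
In addition to Assumption~\ref{ass:tame}, suppose that $\mu$ is a proper moment map and that $M=X\cup(\partial X\times[0,\infty))$ as a $K$-manifold, with $X$ compact. Then $\Index_K(D_\mu)=[\hat D]$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:one}, \eqref{eq:Braverman} and Proposition~\ref{prop:index}(3), it suffices to bound $\mu$ on $Z(\mu-\tau\rho)$ uniformly in $\tau\in[0,1]$. Let $x$ be in this set and put $\xi=\mu(x)-\tau\rho$, so that $\xi^M(x)=0$. If $x\notin X$, then $\xi^M$ vanishes on the segment of the cylinder from $x$ to $\partial X$. In either case \eqref{eq:const} gives $x'\in X$ with $\mu_\xi(x')=\mu_\xi(x)$. Hence
\[
|\xi|^2=\langle\mu(x')-\tau\rho,\xi\rangle\le\bigl(\max_X|\mu|+|\rho|\bigr)|\xi|,
\]
and $|\mu(x)|\le\max_X|\mu|+2|\rho|$.
\end{proof}

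A similar use of \eqref{eq:const} to control a homotopy appears in \cite[Section~5]{HS}.

\section{The product model}\label{sec:model}

The following model combines the cylinders, discs and fiber bundles of \cite[Section~3]{Fujita}. We compute its kernel directly.

Let a $k$-dimensional torus $T$ act locally freely on a closed manifold $N$, and let $\eta_1,\dots,\eta_k$ be a basis of its Lie algebra. Let $E\subset TN$ be a complement to the orbit directions, equipped with a complex structure and a Hermitian metric. Let $L\to N$ be an equivariant Hermitian line bundle. Choose an odd, formally self-adjoint, first order operator $B$ on $\wedge^\bullet E\otimes L$ with $[B,f]=c(df|_E)$. On invariant sections $B$ is a Dolbeault--Dirac operator of the closed orbifold $N/T$ with coefficients in $L/T$. Its index there is by definition the Riemann--Roch number $RR(N/T)$.

Let $K=T\times(S^1)^m$ act on
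\[
Y=N\times\R^k\times\bbC^m\ni(n,y,z).
\]
Here $T$ acts on $N$ only, and the $j$-th circle rotates $z_j$, with generator $\eta_{k+j}^Y=\partial/\partial\arg z_j$. Give $Y$ the almost Hermitian structure
\[
T_\bbC Y=E\oplus\bbC^k\oplus\bbC^m,
\]
in which the $\partial/\partial y_l$ form a unitary basis of $\bbC^k$ and $J\,\partial/\partial y_l=\eta_l^Y$. Pull $L$ back to $Y$, define $W$ by \eqref{eq:spinor}, and put
\[
\nu_Y=\sum_{l=1}^ky_l\eta_l+\sum_{j=1}^m\eta_{k+j}.
\]
Then $v=J\grad\frac12(|y|^2+|z|^2)$ and $Z(\nu_Y)=N\times\{0\}\times\{0\}$.

\begin{prop}\label{prop:model}
$\ind_0(Y,\nu_Y)=RR(N/T)$.
\end{prop}

\begin{proof}
The module $W$ is the graded tensor product of $\wedge^\bullet E\otimes L$ and $\wedge^\bullet\bbC^{k+m}$. Let $D$ be the sum of $B$, of $\sum_{l\le k}c(\eta_l^Y)\calL_{\eta_l}$, and of the flat Dirac operator in $(y,z)$. The second summand vanishes on invariant sections. Let $\ext_l$ be exterior multiplication by the $l$-th basis vector of $\bbC^{k+m}$. By \eqref{eq:CAR}, on invariant sections
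\[
A_t=B+\sum_{l=1}^{k+m}(\ext_lb_l+\ext_l^*b_l^*),\qquad b_l=\frac{\partial}{\partial y_l}+ty_l\ \ (l\le k),\qquad b_{k+j}=2\frac{\partial}{\partial\bar z_j}+tz_j .
\]
The summands anticommute. Moreover $[b_l,b_l^*]=\lambda_lt$, with $\lambda_l=2$ for $l\le k$ and $\lambda_l=4$ otherwise. Thus
\begin{equation}\label{eq:osc}
A_t^2=B^2+\sum_l\bigl(b_l^*b_l+\lambda_lt\,\ext_l\ext_l^*\bigr).
\end{equation}
The coefficient of $t$ is a constant matrix plus $2i\sum_j\partial/\partial\arg z_j$, and the latter acts on invariant sections as a constant matrix too. Since $|v|^2=|y|^2+|z|^2$, the data are $0$-tame.

Approximating by compactly supported sections, we see from \eqref{eq:osc} that an invariant $L^2$-section $s$ in the kernel of $A_t$ satisfies $Bs=b_ls=\ext_l^*s=0$ for all $l$. Hence
\[
s=e^{-t(|y|^2+|z|^2)/2}\sigma,
\]
where $\sigma$ takes values in $\wedge^\bullet E\otimes L$, is independent of $y$ and is holomorphic in $z$. Rotation invariance makes $\sigma$ independent of $z$ as well. So $\sigma$ is a $T$-invariant element of $\ker B$ on $N$. Conversely, each such $\sigma$ gives an invariant $L^2$-solution of the same parity.
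\end{proof}

\section{Vanishing theorem for critical points}\label{sec:vanish}

In this section and the next, $(M,\omega)$ is a symplectic $K$-manifold, not necessarily complete. Let $(L,\nabla^L)$ be an equivariant Hermitian line bundle with curvature $-i\omega$, and let $\mu$ be its moment map \eqref{eq:Kostant}. Choose a compatible almost complex structure $J$, put $g=\omega(\cdot,J\cdot)$, and define $W$ by \eqref{eq:spinor}. Then
\[
d\mu_a=\omega(\cdot,V_a),\qquad V_a=JG_a,\quad\text{where }G_a=\grad\mu_a .
\]
The Hodge dual of $\omega$ is a constant multiple of a power of $\omega$. So $d^*\omega=0$, that is,
\begin{equation}\label{eq:divJ}
\sum_j(\nabla_jJ)e_j=0 .
\end{equation}

Choose a Hermitian Clifford connection $\nabla$ on $W$. By adding an imaginary $1$-form we arrange that its compression to $\wedge^0T_\bbC M\otimes L=L$ is $\nabla^L$. Put $D=\sum_jc(e_j)\nabla_j$. We first recall the formula for the Lie derivative of spinors \cite{Kosmann,TZ}, with its proof.

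\begin{lem}\label{lem:Lie}
$\displaystyle\nabla_{V_a}-\calL_{\xi_a}-\frac14\sum_jc(e_j)c(\nabla_jV_a)=-i\mu_a+\frac i4\Delta\mu_a$.
\end{lem}

\begin{proof}
The bundle maps $\nabla_{V_a}-\calL_{\xi_a}$ and $\frac14\sum_jc(e_j)c(\nabla_jV_a)$ both have commutator $c(\nabla_uV_a)$ with $c(u)$. For the first this holds because the Levi-Civita connection is torsion free, and for the second because $\nabla V_a$ is skew. The fibers of $W$ are irreducible, so the difference is a scalar. We find it by compressing to $L$.

The first map compresses to $-i\mu_a$. By \eqref{eq:CAR}, the sum $\sum_jc(e_j)c(\nabla_jV_a)$ compresses to
\[
-\sum_j\langle\nabla_jV_a,e_j\rangle=-\Div V_a-i\sum_jg\bigl(\nabla_j(JG_a),Je_j\bigr)=-i\Delta\mu_a .
\]
In the last step $\Div V_a=0$, and the terms $g((\nabla_jJ)G_a,Je_j)=g(G_a,J(\nabla_jJ)e_j)$ sum to zero by \eqref{eq:divJ}.
\end{proof}

Let $h:\frakk^*\to\R$ be any smooth function, and put
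\[
H=h\circ\mu,\qquad\nu=(\grad h)\circ\mu,\qquad h_{ab}=(\partial_a\partial_bh)\circ\mu .
\]
Then $v=J\grad H$. For a $1$-form $\alpha$ write $\alpha^{1,0}=\frac12(\alpha-i\alpha\circ J)$, and put $\nabla^{1,0}s=(\nabla s)^{1,0}$ and $\partial H=(dH)^{1,0}$.

\begin{prop}\label{prop:identity}
There is a bundle map $S$, independent of $t$, $h$ and $\rho$, such that for all $s\in\Gamma_c(W)^{(\rho)}$
\begin{equation}\label{eq:identity}
\begin{split}
\|A_ts\|^2={}&2\|\nabla^{1,0}s+t\,\partial H\otimes s\|^2+4t\bigl(\langle\nu,\mu-\rho\rangle s,s\bigr)\\
&+2t\sum_{a,b}\bigl(h_{ab}\,\ext(G_a)^*s,\ext(G_b)^*s\bigr)+(Ss,s).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We compute $\|A_ts\|^2-2\|\nabla^{1,0}s+t\,\partial H\otimes s\|^2$ as a polynomial in $t$. The coefficient of $t^2$ vanishes, because $|v|^2=|dH|^2=2|\partial H|^2$.

\emph{The constant term.} We have
\[
2\|\nabla^{1,0}s\|^2=\|\nabla s\|^2-\operatorname{Re}\bigl(s,\,i\nabla^*(\nabla s\circ J)\bigr).
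\]
By \eqref{eq:divJ}, $\nabla^*(\nabla s\circ J)=-\sum_j\nabla^2_{e_j,Je_j}s$. This is a curvature term, because $J$ is skew. By the Lichnerowicz formula, $D^2-\nabla^*\nabla$ is also a bundle map. So the constant term has the form $(Ss,s)$.

\emph{The coefficient of $t$.} Since $\sum_jdH(Je_j)e_j=-v$, we have pointwise
\begin{align*}
4\operatorname{Re}\langle\nabla^{1,0}s,\partial H\otimes s\rangle
&=2\operatorname{Re}\sum_j\bigl\langle\nabla_js,\,(dH(e_j)-i\,dH(Je_j))s\bigr\rangle\\
&=(\grad H)|s|^2-2\operatorname{Re}\langle i\nabla_vs,s\rangle .
\end{align*}
As $\Div v=0$, the integral of this is $-((\Delta H+2i\nabla_v)s,s)$. Together with \eqref{eq:anti}, this shows that the coefficient of $t$ is $(Ps,s)$, where
\[
P=4i\nabla_v-i\sum_jc(e_j)c(\nabla_jv)+\Delta H .
\]
Insert $v=\sum_a\nu_aV_a$, $\grad H=\sum_a\nu_aG_a$ and $\grad\nu_a=\sum_bh_{ab}G_b$. We get
\begin{align*}
P={}&\sum_a\nu_a\Bigl(4i\nabla_{V_a}-i\sum_jc(e_j)c(\nabla_jV_a)+\Delta\mu_a\Bigr)\\
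&+\sum_{a,b}h_{ab}\bigl(g(G_a,G_b)-ic(G_b)c(JG_a)\bigr).
\end{align*}
By Lemma~\ref{lem:Lie} the first bracket equals $4i\calL_{\xi_a}+4\mu_a$, which acts on $s$ as $4(\mu_a-\rho_a)$. By \eqref{eq:CAR} and the symmetry of $h_{ab}$, the second line is
\[
\sum_{a,b}h_{ab}\Bigl(g(G_a,G_b)+\bigl(\ext(G_b)-\ext(G_b)^*\bigr)\bigl(\ext(G_a)+\ext(G_a)^*\bigr)\Bigr)
=2\sum_{a,b}h_{ab}\,\ext(G_b)\ext(G_a)^* .
\]
This proves \eqref{eq:identity}.
\end{proof}

The choice $h(y)=|y-\rho|^2/2$ gives \eqref{eq:intro}.

\begin{thm}\label{thm:vanish}
Let $h$ be convex, and let $Z$ be a compact set that is open in $Z(\nu)$. If $\langle\nu,\mu-\rho\rangle>0$ on $Z$, then $[Z,\nu]_\rho=0$.
\end{thm}

\begin{proof}
Extend the data near $Z$ to $\rho$-tame data with zero set $Z$, as in Section~\ref{subsec:completion}. Choose $\delta>0$ and a compactly supported cut-off function $\chi$, equal to $1$ near $Z$, such that near its support the data are unchanged and $\langle\nu,\mu-\rho\rangle\ge\delta$.

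Suppose that $s\in\ker A_t$ has weight $\rho$ and norm $1$. Then $s$ is smooth and $A_t(\chi s)=c(d\chi)s$. Apply \eqref{eq:identity} to $\chi s$. The third term is non-negative by convexity, so
\[
4\delta t\,\|\chi s\|^2\le\sup|d\chi|^2+\sup_{\operatorname{supp}\chi}|S| .
\]
On the other hand $\|(1-\chi)s\|=O(1/t)$ by \eqref{eq:away}. For large $t$ these bounds contradict $\|s\|=1$. So the kernel in weight $\rho$ is zero.
\end{proof}

\section{Quantization of Hamiltonian torus manifolds}\label{sec:quant}

\subsection{Definition and localization to lattice points}

\begin{assump}\label{ass:fibre}
The set $\mu^{-1}(\rho)$ is compact for each $\rho\in\Lambda^*$.
\end{assump}

We assume this throughout the section. The fixed point set may be non-compact.

\begin{lem}\label{lem:open}
The set $\mu^{-1}(\rho)$ is open in $Z_\rho$.
\end{lem}

\begin{proof}
Let $x\in Z_\rho$ lie in a tubular neighborhood of an orbit $O\subset\mu^{-1}(\rho)$, and put $\xi=\mu(x)-\rho$. The field $\xi^M$ vanishes at $x$, hence along the radial path from $x$ to $O$. By \eqref{eq:const}, $|\xi|^2=\langle\mu(x)-\rho,\xi\rangle=\langle\mu(O)-\rho,\xi\rangle=0$.
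\end{proof}

\begin{dfn}[\cite{Fujita}]
The quantization $\calQ_K(M)\in R^{-\infty}(K)$ is given by
\[
\calQ_K(M)(\rho)=[\mu^{-1}(\rho),\mu-\rho]_\rho .
\]
\end{dfn}

When $Z_\rho$ is compact, the multiplicity is defined in \cite{Fujita} as the contribution of all of $Z_\rho$. The first part of the next theorem shows that the two definitions agree.

\begin{thm}\label{thm:lattice}
\begin{enumerate}
\item Every compact open part $Z$ of $Z_\rho\setminus\mu^{-1}(\rho)$ has $[Z,\mu-\rho]_\rho=0$. In particular $\ind_\rho(M,\mu-\rho)=\calQ_K(M)(\rho)$ if $Z_\rho$ is compact.
\item If $\mu$ is proper and $Z(\mu)$ is compact, then $\ind_\rho(M,\mu)=\calQ_K(M)(\rho)$ for all $\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Theorem~\ref{thm:vanish} with $h(y)=|y-\rho|^2/2$, for which $\langle\nu,\mu-\rho\rangle=|\mu-\rho|^2$.

(2) Take $\psi\in C_c^\infty(\frakk^*)$ equal to $1$ on the unit ball, and put
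\[
h(y)=\tfrac12|y|^2-\psi(y/r)\langle\rho,y\rangle .
\]
The Hessian of the second term is $O(1/r)$ uniformly in $y$. So for large $r$ the function $h$ is strictly convex, and $\grad h(y)=y-\rho$ near $\rho$. It follows that $\langle\grad h(y),y-\rho\rangle>0$ for $y\ne\rho$.

The map $\nu=(\grad h)\circ\mu$ equals $\mu$ outside a compact set, so $\ind_\rho(M,\mu)=\ind_\rho(M,\nu)$. It equals $\mu-\rho$ near $\mu^{-1}(\rho)$, so this set contributes $\calQ_K(M)(\rho)$. The rest of $Z(\nu)$ contributes zero by Theorem~\ref{thm:vanish}.
\end{proof}

Replacing $L$ by $L\otimes\bbC_{(-\rho)}$ replaces $\mu$ by $\mu-\rho$ and turns sections of weight $\rho$ into invariant sections. So in the next two proofs we may assume that $\rho=0$.

\subsection{$[Q,R]=0$ at regular values}
If $\rho\in\Lambda^*$ is a regular value, then $M_\rho=\mu^{-1}(\rho)/K$ is a closed symplectic orbifold. It is prequantized by the quotient of $L\otimes\bbC_{(-\rho)}$, and $RR(M_\rho)$ denotes the corresponding Riemann--Roch number.

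\begin{thm}\label{thm:QR}
If $\rho\in\Lambda^*$ is a regular value of $\mu$, then $\calQ_K(M)(\rho)=RR(M_\rho)$.
\end{thm}

\begin{proof}
The torus acts locally freely on $N=\mu^{-1}(0)$. Let $E$ be the orthogonal complement of the orbit directions in $TN$. Then
\[
TM|_N=E\oplus\operatorname{span}\{V_a\}\oplus\operatorname{span}\{G_a\}
\]
is an orthogonal decomposition. As $V_a=JG_a$, the bundle $E$ is $J$-invariant and $\omega$-orthogonal to the other two summands. It descends to the tangent bundle of $M_0$, with a compatible almost complex structure.

Let $\pi$ be the normal projection of a tubular neighborhood onto $N$. Near $N$, the map $(\pi,\mu)$ identifies $M$ with the model $Y=N\times\R^k$ for $T=K$, $\eta_a=\xi_a$ and $m=0$. It identifies $\mu$ with $\nu_Y$, and radial parallel transport identifies $L$ with $\pi^*(L|_N)$.

At points of $N$ the vectors $\partial/\partial y_a$ lie in $\operatorname{span}\{G_b\}$. Both this span and $\operatorname{span}\{V_b\}$ are isotropic, because $\omega(G_a,G_b)=\omega(V_a,V_b)=d\mu_b(V_a)=0$. Also $\omega(\partial/\partial y_a,V_b)=d\mu_b(\partial/\partial y_a)=\delta_{ab}$. Hence $\omega$ agrees with the $2$-form of the model at every point of $N$. Proposition~\ref{prop:index}(4) and Proposition~\ref{prop:model} give $\calQ_K(M)(0)=\ind_0(Y,\nu_Y)=RR(M_0)$.
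\end{proof}

\begin{Rem}
By \eqref{eq:Braverman} and Theorem~\ref{thm:lattice}(2), $\calQ_K(M)$ is Braverman's index whenever $\mu$ is proper and $Z(\mu)$ is compact. Here, as usual, the metric is made complete away from $Z(\mu)$. So Theorem~\ref{thm:QR} proves Vergne's conjecture, in the form stated in \cite{HS}, for tori at regular values. No cylindrical end is needed.
\end{Rem}

\subsection{The Danilov-type formula}
Suppose that $M$ is \emph{toric}: it is connected, the action is effective, and $\dim M=2\dim K$. We use the local normal form \cite{Delzant,KL}, which says the following. For an orbit $O$ with $\mu(O)=0$ there is a splitting $K=T\times(S^1)^m$ such that a neighborhood of $O$ is equivariantly symplectomorphic to a neighborhood of $T\times\{0\}\times\{0\}$ in the flat model $Y=T\times\R^k\times\bbC^m$, with $O$ corresponding to this torus. In these coordinates
\begin{equation}\label{eq:normal}
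\mu_{\eta_l}=y_l\quad(l\le k),\qquad\mu_{\eta_{k+j}}=|z_j|^2/2 .
\end{equation}

\begin{thm}\label{thm:Danilov}
If $M$ is toric, then $\calQ_K(M)(\rho)$ is the number of orbits in $\mu^{-1}(\rho)$. In particular, if each non-empty fiber of $\mu$ is one orbit, as in \cite{Fujita}, then
\[
\calQ_K(M)=\sum_{\rho\in\mu(M)\cap\Lambda^*}\bbC_{(\rho)} .
\]
\end{thm}

\begin{proof}
By \eqref{eq:normal} each orbit $O$ in the compact set $\mu^{-1}(0)$ is isolated in it. So we must show that $[O,\mu]_0=1$. We work in the normal form.

The stabilizer $(S^1)^m$ is connected, and by \eqref{eq:Kostant} it acts on $L|_O$ with weight $0$. So $L|_O$ has an invariant unit section, and $L$ is equivariantly trivial near $O$.

If $\xi^M(x)=0$, then $\xi$ is a combination of those $\eta_{k+j}$ for which $z_j(x)=0$. Hence $\langle\mu(x),\xi\rangle=0$. But outside $O$, for $0\le\tau\le1$,
\[
\langle\mu,(1-\tau)\mu+\tau\nu_Y\rangle=(1-\tau)|\mu|^2+\tau\bigl(|y|^2+|z|^2/2\bigr)>0 .
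\]
So $Z((1-\tau)\mu+\tau\nu_Y)\subset O$. Proposition~\ref{prop:index}(3) and (4) now give $[O,\mu]_0=\ind_0(Y,\nu_Y)$. By Proposition~\ref{prop:model} with $N=T$, this is $RR(\mathrm{point})=1$.
\end{proof}

\section{Comments on the method}\label{sec:comments}

The proof of Theorem~\ref{thm:vanish} uses nothing about $Z$ except its compactness and the sign of $\langle\nu,\mu-\rho\rangle$. The set may be singular, and the weights of the normal directions never appear. This is why the circle case, the higher rank case and the toric case need no separate treatment. The general product formula and the almost Hermitian vanishing theorem, which are auxiliary results in \cite{Fujita}, are bypassed rather than reproved.

The theorems of \cite{MZ,HS} also cover non-abelian groups and arbitrary singular values. These are outside the scope of \cite{Fujita} and of this paper. At a singular value Theorem~\ref{thm:lattice} still localizes the index to $\mu^{-1}(\rho)$, but we have evaluated the result only in the toric case.

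\appendix
\section{Fredholm property and excision}\label{sec:appendix}

We prove Proposition~\ref{prop:index}. All sections have weight $\rho$, and cut-off functions take values in $[0,1]$.

\subsection{Fredholm property}
Let the data be $\rho$-tame with constant $C$, and let $X$ be the compact set of Definition~\ref{dfn:tame}. Let $\calH\subset L^2(W)^{(\rho)}$ be the completion of $\Gamma_c(W)^{(\rho)}$ in the norm
\[
\|s\|_\calH^2=\|s\|^2+\|Ds\|^2+\|\Phi_\nu s\|^2 .
\]
By the elliptic estimate and Rellich's lemma, restriction from $\calH$ to $L^2$ of a compact set is a compact operator.

\begin{lem}\label{lem:Fredholm}
For $t>C$ the operator $A_t$ is self-adjoint with domain $\calH$ and is Fredholm. Its index does not depend on $t$, and its resolvent is compact if $|v|\to\infty$. If $\chi$ is a compactly supported cut-off function equal to $1$ near $Z(\nu)$, then there is $C_\chi$ such that for large $t$
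\begin{equation}\label{eq:away}
\|(1-\chi)s\|\le\frac{C_\chi}{t}\bigl(\|A_ts\|+\|s\|\bigr)\qquad(s\in\calH).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:square}, for compactly supported $s$,
\[
\|A_ts\|^2\ge\|Ds\|^2+t(t-C)\|\Phi_\nu s\|^2-t\max_X|R_\nu|\int_X|s|^2 .
\]
Since $|v|\ge\kappa$ outside $X$, it follows that
\[
\|s\|_\calH^2\le C_t\Bigl(\|A_ts\|^2+\int_X|s|^2\Bigr).
\]
So the closure of $A_t$ has domain $\calH$, finite-dimensional kernel and closed range. It is self-adjoint, because a Dirac operator on a complete manifold is essentially self-adjoint whatever its zeroth order term \cite{Chernoff}. Hence it is Fredholm. The map $A_t:\calH\to L^2$ is norm-continuous in $t$, so the index is constant. If $|v|\to\infty$, the unit ball of $\calH$ has uniformly small $L^2$-norm outside large compact sets, so $\calH\to L^2$ is compact.

On the support of $1-\chi$ the inequalities of Definition~\ref{dfn:tame} hold with some constants $C_1$ and $\kappa_1$. So \eqref{eq:square} gives, for $t>C_1$,
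\[
t(t-C_1)\kappa_1^2\,\|(1-\chi)s\|^2\le\|A_t(1-\chi)s\|^2=\|(1-\chi)A_ts-c(d\chi)s\|^2 .
\]
This implies \eqref{eq:away}.
\end{proof}

\subsection{Excision}
Excision was proved by cobordism in \cite{Braverman} and by KK-theory in \cite{LRS}. We couple the two operators by a cut-off function instead. This is a variant of a device from relative index theory; compare \cite{Bunke,Cecchini}.

\begin{lem}\label{lem:excision}
Two sets of $\rho$-tame data that are isomorphic on neighborhoods of their zero sets have the same index.
\end{lem}

\begin{proof}
Identify the two neighborhoods. Take a cut-off function $\chi$ compactly supported in them and equal to $1$ near the zero set. Fix $\lambda>2\sup|d\chi|$. On $L^2(W)^{(\rho)}\oplus L^2(W')^{(\rho)}$, with the grading of the second summand reversed, consider the odd self-adjoint operator
\[
\begin{pmatrix}A_t&\lambda\chi\\ \lambda\chi&-A_t'\end{pmatrix}.
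\]
The off-diagonal part is compact from $\calH\oplus\calH'$ to $L^2$, so the index is $\Index A_t-\Index A_t'$. We show that the kernel is zero for large $t$.

Let $u=(s,s')$ be a unit vector in the kernel, so that $A_ts=-\lambda\chi s'$ and $A_t's'=\lambda\chi s$. Then
\[
\lambda\|\chi u\|^2=(\chi s,A_t's')-(\chi A_ts,s')=(c(d\chi)s,s')\le\tfrac12\sup|d\chi| .
\]
Hence $\|\chi u\|\le\frac12$. Since $\|A_ts\|$ and $\|A_t's'\|$ are at most $\lambda$, \eqref{eq:away} gives $\|(1-\chi)u\|=O(1/t)$. For large $t$ this contradicts $\|u\|=1$.
\end{proof}

\subsection{Non-complete case and proof of Proposition~\ref{prop:index}}\label{subsec:completion}
Suppose only that $Z(\nu)$ is compact. Choose a compact invariant domain $X$ with smooth boundary whose interior contains $Z(\nu)$, for instance a regular sublevel set of a proper invariant function. Choose a collar $\partial X\times(-2,0]$ disjoint from $Z(\nu)$, and prolong it to $\partial X\times(-2,\infty)$ to get a manifold $\tilde X$.

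Let $p:\tilde X\to X$ be a smooth map that changes only the collar coordinate $r$, is the identity for $r\le-1$, and sends every $r\ge0$ to $0$. The product structure identifies $T\tilde X$ with $p^*TX$, compatibly with the fields $V_a$. Pull back $g$, $W$, $c$ and $\nu$ by $p$. By a partition of unity, choose a Dirac operator that equals $D$ off the collar and is translation invariant far out. The new data have zero set $Z(\nu)$, and they are $\rho$-tame by translation invariance.

Define $\ind_\rho(M,\nu)$ as the index of these data. Lemmas~\ref{lem:Fredholm} and \ref{lem:excision} show that it is independent of the choices, satisfies (1), depends only on the data near $Z(\nu)$, and is additive. Moreover:
\begin{itemize}
\item[$(*)$] The integer is unchanged by a smooth deformation of the data that is constant outside a compact set.
\end{itemize}
Indeed, choose $X$ so that this compact set lies in $X$ away from the collar. Identify the bundles $W$ by parallel transport in the parameter, trivially outside the compact set. The spaces $L^2$ and $\calH$ on $\tilde X$ are then fixed up to equivalence of norms, by the elliptic estimate. For one large $t$, the operators $A_t:\calH\to L^2$ form a norm-continuous Fredholm family. This proves $(*)$.

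The remaining assertions follow from $(*)$ and locality. Below, $\psi$ is a compactly supported cut-off function equal to $1$ near $Z(\nu)$, and $\tau$ runs over $[0,1]$.

If $D'$ is another Dirac operator, use the deformation $D+\tau\psi(D'-D)$. This completes (2).

For (3), take $\psi=1$ near the given compact set, and put $\nu''=\psi\nu+(1-\psi)\nu'$. This map equals $\nu'$ outside a compact set, so it has the index of $\nu'$ by $(*)$. It has the same zero set as $\nu$ and equals $\nu$ near that set, so it also has the index of $\nu$.

For (4), let $g,g'$ be the metrics and $\sigma,\sigma'$ the $2$-forms. Take the support of $\psi$ so close to $Z(\nu)$ that all convex combinations of $\sigma$ and $\sigma'$ are non-degenerate on it. Polar decomposition turns the pairs
\[
\bigl(g+\tau\psi(g'-g),\ \sigma+\tau\psi(\sigma'-\sigma)\bigr)
\]
into a smooth family of almost Hermitian structures, and leaves compatible pairs unchanged. The family starts at the first structure and is constant outside a compact set. At $\tau=1$ it equals the second structure near $Z(\nu)$. Now apply $(*)$.\qed

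\begin{thebibliography}{99}

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Braverman} M.~Braverman, \emph{Index theorem for equivariant Dirac operators on noncompact manifolds}, $K$-Theory \textbf{27} (2002), 61--101.

\bibitem{Bunke} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem{Cecchini} S.~Cecchini, \emph{A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. \textbf{30} (2020), 1183--1223.

\bibitem{Chernoff} P.~R.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{Delzant} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

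\bibitem{Origami} H.~Fujita, \emph{A Danilov-type formula for toric origami manifolds via localization of index}, Osaka J. Math. \textbf{55} (2018), 619--645.

\bibitem{Fujita} H.~Fujita, \emph{Deformation of Dirac operators along orbits and quantization of non-compact Hamiltonian torus manifolds}, arXiv:2001.02280.

\bibitem{FFY2} H.~Fujita, M.~Furuta and T.~Yoshida, \emph{Torus fibrations and localization of index II}, Comm. Math. Phys. \textbf{326} (2014), 585--633.

\bibitem{FFY3} H.~Fujita, M.~Furuta and T.~Yoshida, \emph{Torus fibrations and localization of index III}, Comm. Math. Phys. \textbf{327} (2014), 665--689.

\bibitem{HS} P.~Hochs and Y.~Song, \emph{On the Vergne conjecture}, arXiv:1509.02425.

\bibitem{KL} Y.~Karshon and E.~Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA \textbf{11} (2015), 055.

\bibitem{Kosmann} Y.~Kosmann, \emph{D\'eriv\'ees de Lie des spineurs}, Ann. Mat. Pura Appl. \textbf{91} (1972), 317--395.

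\bibitem{LRS} Y.~Loizides, R.~Rodsphon and Y.~Song, \emph{A KK-theoretic perspective on deformed Dirac operators}, Adv. Math. \textbf{380} (2021); arXiv:1907.06150.

\bibitem{MZ} X.~Ma and W.~Zhang, \emph{Geometric quantization for proper moment maps: the Vergne conjecture}, Acta Math. \textbf{212} (2014), 11--57.

\bibitem{MW} V.~Mathai and S.~Wu, \emph{Equivariant holomorphic Morse inequalities I: a heat kernel proof}, J. Differential Geom. \textbf{46} (1997), 78--98; arXiv:dg-ga/9602007.

\bibitem{Paradan} P.-E.~Paradan, \emph{Localization of the Riemann--Roch character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem{PV} P.-E.~Paradan and M.~Vergne, \emph{Witten non abelian localization for equivariant K-theory, and the $[Q,R]=0$ theorem}, arXiv:1504.07502.

\bibitem{TZ} Y.~Tian and W.~Zhang, \emph{An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math. \textbf{132} (1998), 229--259.

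\bibitem{Witten} E.~Witten, \emph{Holomorphic Morse inequalities}, in: Algebraic and differential topology---global differential geometry, Teubner-Texte Math. \textbf{70}, Teubner, 1984, 318--333.

\end{thebibliography}

\end{document}
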